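# Castelnuovo regularity of smooth fivefolds and sixfolds without stable mappings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\subset\mathbb P^N$ be a nondegenerate variety of degree $d$ and codimension $e$. Kwak proved that $\operatorname{reg}X\le(d-e+1)+10$ for smooth fivefolds and $\operatorname{reg}X\le(d-e+1)+20$ for smooth sixfolds. We give a short proof, with the constants $6$ and $10$. It uses neither Mather's theory of stable mappings nor any analysis of the position of the fibers of a generic projection. The same lemmas give $\operatorname{reg}X\le d-e+c(n)$ for smooth varieties of every dimension $n$. We also prove $\operatorname{reg}X\le(d-e)^2+e-2$ for integral surfaces not of minimal degree, which implies Kwak's bound for surfaces.

## §0. Introduction

Let $X\subset\mathbb P^N$ be a nondegenerate integral variety of dimension $n$, codimension $e\ge1$ and degree $d$. The degrees of its equations and syzygies are controlled by its regularity $\operatorname{reg}X$, the least $m$ such that $\mathcal I_X$ is $m$-regular. A sheaf $\mathcal F$ is $m$-regular when $H^i(\mathcal F(m-i))=0$ for all $i\ge1$, and it is then also $(m+1)$-regular. For $m\ge1$, the ideal sequence shows that $\operatorname{reg}X\le m$ provided that
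$$
H^0(\mathcal O_{\mathbb P^N}(m-1))\to H^0(\mathcal O_X(m-1))\ \text{ is onto and }\ H^i(\mathcal O_X(m-1-i))=0\ \text{ for } i\ge1. \tag{0.1}
$$

Eisenbud and Goto [EG] conjectured that $\operatorname{reg}X\le d-e+1$. This holds for curves [GLP] and smooth surfaces [L1], and can fail for singular varieties [MP]. For smooth varieties with $e\ge2$ one has $\operatorname{reg}X\le n(d-2)+1$ [KP]. Building on the projection method of Lazarsfeld and Greenberg, Kwak [K1, K2] showed that in dimensions $3,4,5,6$ a smooth variety exceeds the conjectured bound by at most $1,4,10,20$. Chiantini, Chiarli and Greco [CCG] lowered the excess to $\binom{n-1}2$ for $n\le14$. These proofs take the lengths of the fibers from Mather's theory of generic projections and stable germs in the nice dimensions [M]. The proof in [K2] then treats the fibers one by one, according to their support, span and multisecant lines.

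The purpose of this note is to prove the main theorem of [K2], on fivefolds and sixfolds, without these ingredients (Theorem 2.3). There are three steps.

1. One tangent space computation on the affine cone bounds the loci of long fibers (Lemma 1.2 to Proposition 1.4).
2. One dimension count produces generators for all fibers at once (Lemma 2.1).
3. Lazarsfeld's vector bundle argument turns these generators into a regularity bound (Lemma 1.1 and Proposition 2.2).

Besides basic algebraic geometry, we quote only generic smoothness, Kodaira vanishing and the regularity of exterior powers.

Theorem 2.4, on arbitrary dimension, and Theorem 3.1, on integral surfaces, are supplements that the main proof does not use. We do not discuss the refinements in [K2] for varieties lying on no quadric.

**Acknowledgements.** Step 3 is due to Lazarsfeld [L1], in the form given to it by Greenberg and Kwak [K1]. The constant $\binom{n-1}2$, which corresponds to using one form in each degree, belongs to [CCG]. The mechanism of step 1 is that a subspace stable under linear forms is a submodule. It goes back to Mather's transversality theorem (see also [AO]). The closest earlier arguments are those of Beheshti and Eisenbud [BE1, BE2], who used it to restrict the schemes that can occur in a fiber. Here it is applied to arbitrary homomorphisms into a fixed finite algebra, so that no jet stratification, Hilbert scheme or linkage is needed.

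## §1. Basic background

We work over $\mathbb C$. The theorems extend to any algebraically closed field of characteristic zero by the Lefschetz principle. A set of negative dimension is empty.

**Lemma 1.1** (Lazarsfeld). *Let $E$ be a vector bundle of rank $r\ge1$ on $\mathbb P^p$ with $H^j(E(1-j))=0$ for $0\le j<p$. Then $E$ is $\bigl(2-c_1(E(2))\bigr)$-regular.*

*Proof.* By Serre duality, the hypothesis says that $E(2)^*$ is $0$-regular. In characteristic zero, exterior powers of a $0$-regular bundle on $\mathbb P^p$ are $0$-regular [L2, §1.8]. Hence $\bigwedge^{r-1}\bigl(E(2)^*\bigr)\cong E\bigl(2-c_1(E(2))\bigr)$ is $0$-regular. ∎

Let $R=\bigoplus R_j$ be the homogeneous coordinate ring of $X$. Independent linear forms $f=(f_0,\dots,f_p)$ with no common zero on $X$ define a finite map $\pi:X\to\mathbb P^p$. For $y\in\mathbb C^{p+1}\setminus0$, the coordinate ring of the fiber over $[y]$ is
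$$A_y=R/(f_0-y_0,\dots,f_p-y_p).$$
Forms of degrees $a_i$ define a map $\bigoplus\mathcal O_{\mathbb P^p}(-a_i)\to\pi_*\mathcal O_X$. By Nakayama's lemma, it is onto at $[y]$ exactly when the forms span $A_y$ as a vector space.

Write $A_y^j$ for the image of $R_j$ in $A_y$. Some $f_i$ is a nonzero constant in $A_y$, so $A_y^j\subset A_y^{j+1}=A^1_y\cdot A^j_y$. Therefore
$$
A^0_y\subset A^1_y\subset A^2_y\subset\cdots\quad\text{increases strictly until it reaches }A_y. \tag{1.1}
$$

From here to the end of §2, $X$ is smooth and $p=n+1$, so that $f$ lies in $W=R_1^{\oplus(n+2)}$. Let $B\neq0$ be a finite-dimensional commutative $\mathbb C$-algebra, and let $\gamma:R\to B$ be a homomorphism with $\gamma(f)=y\in\mathbb C^{n+2}\setminus0$. Then $\operatorname{Spec}B$ maps to the affine cone minus its vertex, which is smooth of dimension $n+1$. So the $B$-module $\operatorname{Der}_\gamma(R,B)$ of $\mathbb C$-derivations is free of rank $n+1$. Consider the $B$-submodule
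$$M_\gamma=\{(Df_0,\dots,Df_{n+1}) : D\in\operatorname{Der}_\gamma(R,B)\}\subset B^{n+2}.$$

**Lemma 1.2.** *Fix $B$. For $f$ in a dense open subset of $W$, every such $\gamma$ satisfies*
$$\gamma(R)^{\oplus(n+2)}\subset M_\gamma+\mathbb C^{n+2}.$$

*Proof.* Consider the scheme of finite type
$$\Gamma=\{(\gamma,f,y)\in\operatorname{Hom}_{\rm alg}(R,B)\times W\times\mathbb C^{n+2} : \gamma(f)=y\}.$$
Its Zariski tangent vectors at $(\gamma,f,y)$ are the triples $(D,g,c)\in\operatorname{Der}_\gamma(R,B)\times W\times\mathbb C^{n+2}$ with
$$D(f)+\gamma(g)=c.$$
Partition $\Gamma_{\rm red}$ into finitely many smooth locally closed pieces, and apply generic smoothness to their projections to $W$. For general $f$, at every point of $\Gamma$ above $f$, each $g\in W$ then occurs in a tangent vector.

Thus $S=M_\gamma+\mathbb C^{n+2}$ contains $\gamma(W)$, and in particular $\gamma(R_1)\cdot\mathbb C^{n+2}$. It also contains $\gamma(R_1)\cdot M_\gamma$, because $M_\gamma$ is a $B$-module. Since $R_1$ generates $R$, it follows that $S$ is an $R$-submodule of $B^{n+2}$. It contains the standard basis, and the lemma follows. ∎

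**Corollary 1.3.** *Fix $B$, of dimension $l$. For general $f$, the set $Y_B$ of points $[y]\in\mathbb P^{n+1}$ such that $B$ is a quotient of $A_y$ satisfies*
$$\dim Y_B\le n+1-l-\dim\operatorname{Aut}B .$$

*Proof.* Consider the scheme of pairs $(\gamma,y)$ with $\gamma$ surjective and $\gamma(f)=y\ne0$. Its tangent space at a point is the kernel of
$$\operatorname{Der}_\gamma(R,B)\oplus\mathbb C^{n+2}\to B^{n+2},\qquad(D,c)\mapsto D(f)-c .$$
This map is onto by Lemma 1.2. So the scheme has dimension at most
$$(n+1)l+(n+2)-(n+2)l=n+2-l.$$
It maps onto $Y_B$, and $\mathbb C^*\times\operatorname{Aut}B$ acts freely on each fiber, with $\mathbb C^*$ acting by scaling the cone. ∎

Put $Y_l=\{[y]\in\mathbb P^{n+1} : \dim A_y\ge l\}$.

**Proposition 1.4.** *If $2\le n\le6$ and $f$ is general, then $\dim Y_l\le n+1-l$ for all $l\ge4$.*

*Proof.* A finite algebra is either *curvilinear*, that is, a product of rings $\mathbb C[t]/(t^k)$, or it maps onto $P=\mathbb C[u,v]/(u,v)^2$. In the second case, if its dimension is at least $4$, the surjection factors through a quotient $B$ of dimension $4$.

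If $B$ is not local, then $B=P\times\mathbb C$ and $\operatorname{Aut}B\supset GL_2$. If $B$ is local, its maximal ideal $\mathfrak m$ has a basis $u,v,w$ with $\mathfrak m^2\subset\mathbb Cw$ and $\mathfrak mw=0$. The multiplication is then a quadratic form in two variables, so there are three such algebras, one for each rank. The $7$-dimensional group of linear automorphisms of $\mathfrak m$ preserving $\mathbb Cw$ acts on the $3$-dimensional space of these multiplications, with stabilizer $\operatorname{Aut}B$.

So all four algebras have $\dim\operatorname{Aut}B\ge4$. Since $n+1-4-4<0$, Corollary 1.3 excludes them, and every $A_y$ of dimension at least $4$ is curvilinear. There are finitely many curvilinear algebras of each dimension. Hence for $4\le l\le n+2$ the set $Y_l$ is a finite union of sets $Y_B$ with $\dim B=l$, and Corollary 1.3 gives the bound. In particular $Y_{n+2}=\varnothing$, which settles all larger $l$. ∎

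## §2. Castelnuovo regularity for smooth varieties

Suppose that $f$ and an integer $s\ge2$ satisfy
$$\dim Y_l\le s+1-l\qquad\text{for all }l\ge4. \tag{2.1}$$
For $2\le n\le6$, Proposition 1.4 allows us to take $s=n$.

**Lemma 2.1.** *Assume (2.1). For general $g=(g_3,\dots,g_s)\in U=R_3\times\dots\times R_s$, every $A_y$ is spanned by $A_y^2$ and $g_3,\dots,g_s$.*

*Proof.* Fix $y$ and put $l=\dim A_y$. If $l\le3$, then $A^2_y=A_y$ by (1.1). So assume $4\le l\le s+1$.

A tuple $g$ fails at $y$ exactly when some nonzero linear functional $\lambda$ on $A_y$ kills $A^2_y$ and all the $g_j$. Let $k$ be the least index with $\lambda(A^k_y)\ne0$. By (1.1) we have $3\le k\le l-1$ and $\dim A^{k-1}_y\ge k$. Up to scalars, the functionals with a given $k$ therefore depend on at most $l-k-1$ parameters. Each of them imposes the $s-k+1$ independent conditions $\lambda(g_k)=\dots=\lambda(g_s)=0$. So the tuples failing at $y$ have codimension at least
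$$(s-k+1)-(l-k-1)=s+2-l>\dim Y_l .$$
The closed set of failing pairs $([y],g)$ thus has dimension less than $\dim U$, and does not dominate $U$. ∎

**Proposition 2.2.** *Assume (2.1). Then $\operatorname{reg}X\le m$, where $m=d-e+1+\binom{s-1}2$.*

*Proof.* Take the following forms: the constant $1$, then $e-1$ linear forms completing $f$ to a basis of $R_1$, a basis of $R_2$, and $g_3,\dots,g_s$. By Lemma 2.1 they give an exact sequence on $\mathbb P^{n+1}$,
$$
0\to E\to F\to\pi_*\mathcal O_X\to0,\qquad F=\mathcal O\oplus\mathcal O(-1)^{e-1}\oplus\bigl(R_2\otimes\mathcal O(-2)\bigr)\oplus\bigoplus_{j=3}^s\mathcal O(-j).
$$
The sheaf $\pi_*\mathcal O_X$ is Cohen–Macaulay of codimension one, so $E$ is locally free. Since the divisor $\pi_*[X]$ has degree $d$,
$$c_1(E(2))=2+(e-1)-\sum_{j=3}^s(j-2)-d=2-m .$$

We check the hypothesis of Lemma 1.1, using that $H^i(F(k))=0$ for $1\le i\le n$ and all $k$.

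- $H^0(E(1))=0$, because $H^0(F(1))=R_1$ injects into $H^0(\mathcal O_X(1))$.
- $H^1(E)=0$, because $H^0(F)=\mathbb C=H^0(\mathcal O_X)$.
- $H^j(E(1-j))\cong H^{j-1}(\mathcal O_X(1-j))=0$ for $2\le j\le n$. This is Kodaira vanishing: $H^i(\mathcal O_X(-k))=0$ for $i<n$ and $k>0$.

Hence $E$ is $m$-regular. The vanishing of $H^1(E(m-1))$ shows that every section of $\mathcal O_X(m-1)$ comes from $H^0(F(m-1))$, and so lies in $R_{m-1}$. For $1\le i\le n$, the group $H^i(\mathcal O_X(m-1-i))$ injects into $H^{i+1}(E(m-1-i))=0$. This is (0.1). ∎

**Theorem 2.3.** *Let $X\subset\mathbb P^N$ be a smooth nondegenerate variety of degree $d$, codimension $e$ and dimension $n$, with $2\le n\le6$. Then*
$$\operatorname{reg}X\le(d-e+1)+\binom{n-1}2 .$$
*In particular $\operatorname{reg}X\le(d-e+1)+6$ for fivefolds and $\operatorname{reg}X\le(d-e+1)+10$ for sixfolds.*

*Proof.* Combine Proposition 1.4 with Proposition 2.2 for $s=n$. ∎

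This completes the proof of Kwak's theorem, in every codimension.

Lemma 1.2 does not require $\gamma$ to be surjective. Applied to truncated arcs, it bounds the lengths of the fibers in any dimension, a problem left open in [BE1]. Our bound is crude, and Ran [R] states a far smaller one for $N\ge2n+2$.

We use two standard facts about an $\mathfrak m$-primary ideal $I$ in a convergent power series ring $\mathcal O$.

- An element $h$ lies in the integral closure $\bar I$ if $\alpha(h)\in\alpha(I)\,\mathbb C\{t\}$ for every local homomorphism $\alpha:\mathcal O\to\mathbb C\{t\}$ [LT, Théorème 2.1].
- The Hilbert–Samuel multiplicity satisfies $\dim\mathcal O/I\le\operatorname{mult}(I)=\operatorname{mult}(\bar I)$ [HS, Chapter 11].

**Theorem 2.4.** *Let $X$ be smooth and nondegenerate of any dimension $n\ge1$. Then $\operatorname{reg}X\le(d-e+1)+\binom{s-1}2$ with $s=(n+2)^{n+2}$.*

*Proof.* Choose $f$ in the countably many dense open sets that Lemma 1.2 provides for the product algebra $\mathbb C^{n+2}$ and for all the algebras $\mathbb C[t]/(t^k)$. By Corollary 1.3, each fiber has at most $n+1$ points.

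Let $x$ be a point of the cone with $f(x)=y\neq0$. Let $(\mathcal O,\mathfrak m)$ be the analytic local ring of the cone at $x$, and put $I=(f-y)\mathcal O$. Take a nonconstant arc $\alpha:\mathcal O\to\mathbb C\{t\}$, and write $\alpha(I)\,\mathbb C\{t\}=(t^k)$. It induces $\gamma:R\to B=\mathbb C[t]/(t^k)$ with $\gamma(f)=y$.

The module $M_\gamma\subset B^{n+2}$ has $n+1$ generators. By the Smith normal form, some $B$-linear surjection $\varphi:B^{n+2}\to B$ kills it. One standard basis vector is sent to a unit $b$, and Lemma 1.2 gives $b\,\gamma(R)\subset\varphi(\mathbb C^{n+2})$. So the local algebra $\gamma(R)$ has dimension at most $n+2$, and hence $\alpha(\mathfrak m^{n+2})\subset(t^k)$.

As $\alpha$ was arbitrary, $\mathfrak m^{n+2}\subset\bar I$. Therefore
$$\dim\mathcal O/I\le\operatorname{mult}(\mathfrak m^{n+2})=(n+2)^{n+1}.$$
Thus $Y_l=\varnothing$ for $l>(n+1)(n+2)^{n+1}$. For the remaining $l\ge4$ we have $\dim Y_l\le n\le s+1-l$. So (2.1) holds and Proposition 2.2 applies. ∎

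## §3. Castelnuovo regularity for integral surfaces

For integral surfaces, [K2, Theorem 3.3] gives the bound $(d-e+1)d-(2e+1)$. As in the proof given there, we assume $d-e\ge2$. This is necessary, since for surfaces of minimal degree the formula gives $1$ and the regularity is $2$.

We follow Greenberg and Kwak in projecting to $\mathbb P^2$. This projection is flat only when $X$ is locally Cohen–Macaulay, so we treat the non-flat points by adding one generator at a time.

**Theorem 3.1.** *Let $X$ be a nondegenerate integral surface with $\delta=d-e\ge2$. Then*
$$\operatorname{reg}X\le\delta^2+e-2<(d-e+1)d-(2e+1).$$

*Proof.* Put $m=\delta^2+e-2$. The right-hand side exceeds $m$ by $\delta+1+(\delta-2)e>0$.

Choose a finite projection $\pi:X\to\mathbb P^2$. The sheaf $G=\pi_*\mathcal O_X$ is torsion-free of rank $d$, so it is locally free along a general line $\ell$. By Bertini's theorem $C=\pi^{-1}(\ell)$ is an integral curve. Riemann–Roch on $\ell$ gives $c_1(G)=\chi(\mathcal O_C)-d\le1-d$.

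*Generators along $\ell$.* Let $[y]\in\ell$, so that $\dim A_y=d$. Since $H^0(\mathcal O_C)=H^0(\mathcal O_X)=\mathbb C$, the linear forms vanishing on the fiber are spanned by the two equations of $[y]$. Thus $\dim A^1_y=e+1$, and $A^\delta_y=A_y$ by (1.1). The $\delta$-tuples in $R_\delta$ that fail to span the $(\delta-1)$-dimensional space $A_y/A^1_y$ have codimension $2$. So a general tuple spans it for all $[y]\in\ell$.

Take such a tuple, the constant $1$, then $e$ linear forms completing $f$ to a basis of $R_1$, and an arbitrary $h\in R_{d-1}$. They give an exact sequence
$$0\to E_h\to F=\mathcal O\oplus\mathcal O(-1)^e\oplus\mathcal O(-\delta)^\delta\oplus\mathcal O(1-d)\to G_h\to0,$$
where $G_h\subset G$ is the image. Write $G_0$ for the image when $h=0$. Then $G_0\subset G_h$, and $G/G_0$ has finite length because its support misses $\ell$.

*Regularity of $E_h$.* Since $G_h$ is torsion-free on a smooth surface, $E_h$ is locally free, and its rank is $2$. As in Proposition 2.2, $H^0(E_h(1))=H^1(E_h)=0$. Moreover
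$$c_1(E_h(2))=4-e-\delta^2-(d-1)-c_1(G)\ge2-m.$$
By Lemma 1.1, $E_h$ is $m$-regular. Consequently
$$H^0(G_h(m-1))\subset R_{m-1},\qquad H^1(G_h(k))=0\quad\text{for }k\ge m-2. \tag{3.1}$$
The sheaf $G_0$ is a quotient of $\mathcal O\oplus\mathcal O(-1)^e\oplus\mathcal O(-\delta)^\delta$, and $m\ge\delta+1$. So $H^2(G_0(m-3))=0$ as well. As $G/G_0$ has finite length, we get $H^1(G(m-2))=H^2(G(m-3))=0$.

*Varying $h$.* We use an argument of Vasconcelos [V]. The domain $R$ is finite of rank $d$ over $\mathbb C[f_0,f_1,f_2]$, so each $v\in R_1$ satisfies a monic equation of degree $d$ over that ring. Its part of degree $d$ shows that $v^d\in(f_0,f_1,f_2)R$. In characteristic zero the $d$-th powers span $R_d$, so $R_d=\sum f_iR_{d-1}$. Hence $R_{d-1}$ generates $G(d-1)$, and $G=\sum_hG_h$.

Taking global sections is exact on sheaves of finite length, so $H^0(G/G_0)=\sum_hH^0(G_h/G_0)$. Together with $H^1(G_0(m-1))=0$ and (3.1), this gives
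$$H^0(G(m-1))=\sum_hH^0(G_h(m-1))\subset R_{m-1}.$$
All the conditions in (0.1) now hold. ∎
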